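\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}{}
\numberwithin{equation}{section}

\newcommand{\tsp}{\mathrm{TSP}}
\newcommand{\mst}{\mathrm{MST}}
\newcommand{\mm}{\mathrm{MM}}
\newcommand{\tf}{\mathrm{TF}}
\newcommand{\hk}{\mathrm{HK}}
\newcommand{\Xn}{\mathcal X_n}
\newcommand{\Yn}{\mathcal Y_n}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf{Pr}}

\title[Separating subadditive Euclidean functionals]{A short proof of the separation of subadditive Euclidean functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On $n$ random points in $[0,1]^d$, the shortest tour, spanning tree, matching and 2-factor, as well as the Held--Karp relaxation of the tour, each have length asymptotic to a constant times $n^{(d-1)/d}$. Frieze and Pegden proved that $\beta^d_\mst$, $2\beta^d_\mm$, $\beta^d_\tf$ and $\beta^d_\hk$ are all smaller than $\beta^d_\tsp$, for every $d\ge2$. We give a short elementary proof of this theorem, including its refinements for trees of bounded degree and 2-factors of prescribed girth. We use configurations on which the saving grows like the area, while the cost of reconnecting to the other points grows only like the diameter. It then does not matter where the tour arrives, or from which direction, and one argument covers all dimensions.
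\end{abstract}

\maketitle

\section{Introduction}

The theorem of Beardwood, Halton and Hammersley \cite{BHH} describes the growth of the shortest tour through random points. Fix $d\ge2$, and let $\Xn$ consist of the first $n$ terms of a sequence of independent uniform points of $[0,1]^d$. The theorem says that
\[
\tsp(\Xn)\sim\beta^d_\tsp\,n^{\frac{d-1}{d}}\qquad\text{a.s.}
\]
The minimum spanning tree $\mst$, the minimum matching $\mm$, the minimum 2-factor $\tf$ and the Held--Karp bound $\hk$ obey the same law, each with its own constant.

These constants are hard to estimate. Even in the plane, the recent bounds of Dong and Cao \cite{DC} give only $0.6421\le\beta^2_\tsp\le0.8810$. Frieze and Pegden \cite{FP} showed that the constants can nevertheless be compared:
\begin{equation}\label{e.main}
\max\bigl\{\beta^d_\mst,\ \beta^d_\tf,\ 2\beta^d_\mm,\ \beta^d_\hk\bigr\}<\beta^d_\tsp\qquad\text{for all }d\ge2.
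\end{equation}
We give a short proof of \eqref{e.main}, in the form of the four theorems below. They are Theorems 1.2, 1.3, 1.5 and 1.8 of \cite{FP}, in the numbering of its arXiv version. The other results of that paper, such as its application to branch and bound, are not revisited here.

First come trees. Write $\mst_k(X)$ for the least length of a spanning tree of $X$ with maximum degree at most $k$. The \emph{strict kissing number} $\tau'(d)\ge3$ is the largest number of unit vectors in $\R^d$ whose mutual distances all exceed $1$.

\begin{theorem}\label{t.tree}
For all $d\ge2$,
\[
\beta^d_\tsp=\beta^d_{\mst_2}>\beta^d_{\mst_3}>\dots>\beta^d_{\mst_{\tau'(d)}}=\beta^d_\mst .
\]
\end{theorem}

A \emph{2-factor} of $X$ is a family of disjoint cycles covering $X$. Write $\tf_g(X)$ for the least length of a 2-factor in which every cycle has at least $g$ vertices. Thus $\tf=\tf_3$, and $\tf_g\le\tsp$ because a tour is such a 2-factor.

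\begin{theorem}\label{t.girth}
For all $d\ge2$ and $g\ge3$, we have $\beta^d_{\tf_g}<\beta^d_{\tf_{g+1}}\le\beta^d_\tsp$.
\end{theorem}

The same construction will deal with $\mm(X)$, the least length of a matching that misses at most one point of $X$.

\begin{theorem}\label{t.match}
For all $d\ge2$, we have $2\beta^d_\mm<\beta^d_\tsp$.
\end{theorem}

The last separation answered a question of Goemans and Bertsimas \cite{GB}. Give each pair $e=uv$ of points of $X$ a weight $x_e\ge0$, and let $\delta(U)$ be the set of pairs with exactly one end in $U$. The \emph{Held--Karp bound} $\hk(X)$ is the minimum of $\sum_{uv} x_{uv}\|u-v\|$ subject to
\begin{equation}\label{e.lp}
\sum_{e\in\delta(\{v\})}x_e=2\quad(v\in X),\qquad
\sum_{e\in\delta(U)}x_e\ge2\quad(\varnothing\ne U\subsetneq X).
\end{equation}
Given the degree equations, the constraint for $U$ is equivalent to $\sum_{e\subseteq U}x_e\le|U|-1$, and the case $|U|=2$ gives $x_e\le1$. So this is the linear program used in \cite{FP}.

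\begin{theorem}\label{t.hk}
For all $d\ge2$, we have $\beta^d_\hk<\beta^d_\tsp$.
\end{theorem}

We keep the strategy of \cite{FP}, which is to find linearly many isolated copies of a fixed configuration and make an improvement at each. Most of the work there goes into following the tour as it enters and leaves a copy. For 2-factors this takes two lemmas on angles, a case analysis, and a surrounding net of points to repair short cycles. For the Held--Karp bound it takes separate estimates for one and two visits to a pair of concentric circles, and a further construction on a large sphere when $d>2$. Pegden and Sevekari \cite{PS} build additional layers around the same circles to handle comb inequalities.

All of this can be avoided by using a $q\times q$ array on which the saving has order $q^2$. At most four edges leave a copy, so we can reattach them wherever we like for a cost of $O(q)$. For the Held--Karp bound the array is a piece of honeycomb, and the saving comes from the fact that a tour cannot use three edges at one vertex.

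Several ingredients have earlier sources. The bound of four edges for tours is Observation 3.10 of \cite{FP}; we prove it by one standard 2-opt exchange, which also works for 2-factors. Our stars and small groups of points are adapted from \cite{FP} as well. Subdivided hexagonal tilings were used by Zhong \cite[\S3.2]{Z} as worst-case instances for the Held--Karp bound, with an analysis by $T$-joins. Triangles of weight $\frac12$ are a familiar device (see \cite{H,FP}), and Lemma~\ref{l.half} is an easy case of the known comparison between $\hk$ and 2-edge-connected networks \cite{MMP,GB2}. In related work, Dong and Cao \cite{DC} count long tour edges forced by local obstructions, and Su's results on planar fluctuations \cite{Su} imply that $\tsp-\hk$ is unbounded on finite subsets of the unit square. None of these results is assumed below.

\section{Subadditive Euclidean Functionals}

Each functional $L$ defined above satisfies $L(tX)=tL(X)$ for $t>0$, and has a finite constant $\beta^d_L$ such that
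\begin{equation}\label{e.limit}
L(\Xn)/n^{\frac{d-1}{d}}\to\beta^d_L\qquad\text{a.s.}
\end{equation}
See \cite{BHH} for tours, \cite{S88} for spanning trees, \cite{Papa} for matchings and \cite{GB} for the Held--Karp bound. For $\mst_k$ and $\tf_g$, see the application of Steele's subadditive framework \cite{S81} in \cite[\S2]{FP}.

We need \eqref{e.limit} only to give the constants a meaning. The gaps themselves are proved from scratch, in the form \eqref{e.gap} below, which does not refer to limits.

\section{Separating asymptotic constants}

A \emph{pattern} is a finite set $P\subset\R^d$ that contains the origin and whose points are at least $1$ apart. Put $r=\operatorname{diam}P+1$. A subset $S$ of a finite set $X\subset\R^d$ is a \emph{copy} of $P$, with center $z$, if
\begin{itemize}
\item $S$ is obtained from $z+P$ by moving each point by at most $1/(4|P|)$, and
\item $X$ has no other point in the ball $B(z,16r)$.
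\end{itemize}
In particular $S\subset B(z,r)$. An edge is \emph{external} to $S$ if it has exactly one end in $S$. The \emph{ideal length} of an edge inside $S$ is the distance between the corresponding points of $P$. It differs from the true length by at most $1/(2|P|)$.

Our first lemma reduces each separation to a deterministic statement.

\begin{lemma}\label{l.plant}
Let $L$ and $L'$ be functionals that scale linearly, and let $P$ be a pattern. Suppose that $L(X)\le L'(X)-m$ whenever a sufficiently large finite set $X$ contains $m$ disjoint copies of $P$. Then there is $c>0$ such that, for all large $n$,
\begin{equation}\label{e.gap}
\Pr\Bigl(L'(\Xn)-L(\Xn)\ge c\,n^{\frac{d-1}{d}}\Bigr)\ge c .
\end{equation}
Consequently $\beta^d_L<\beta^d_{L'}$ if both functionals satisfy \eqref{e.limit}.
\end{lemma}

\begin{proof}
The set $\Yn=n^{1/d}\Xn$ is a uniform sample from a cube of volume $n$. Pack $\Omega(n)$ disjoint balls of radius $16r$ into this cube. Let $N=|P|$, and let $v$ and $V$ be the volumes of balls of radii $1/(4N)$ and $16r$. The center of a given packed ball is the center of a copy with probability
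\[
n(n-1)\cdots(n-N+1)\Bigl(\frac vn\Bigr)^N\Bigl(1-\frac Vn\Bigr)^{n-N}\longrightarrow v^Ne^{-V}>0 .
\]
So the number $Z$ of these copies has $\E Z\ge2cn$ for some $c>0$ and all large $n$. Since $Z\le n$, we also have $\E Z\le cn+n\Pr(Z\ge cn)$. Hence $\Pr(Z\ge cn)\ge c$, and rescaling gives \eqref{e.gap}. Under \eqref{e.limit}, the ratio $(L'(\Xn)-L(\Xn))/n^{(d-1)/d}$ tends in probability to $\beta^d_{L'}-\beta^d_L$, which must therefore be at least $c$.
\end{proof}

For trees, a single exchange at each copy is enough.

\subsection*{Proof of Theorem \ref{t.tree}}
Let $2\le k<\tau'(d)$. Take $k+1$ unit vectors $u_i$ at mutual distances greater than $1$, and choose $R\ge1$ so that $R\|u_i-u_j\|\ge R+3$ for $i\ne j$. Let $P$ consist of the origin and the points $Ru_i$, and call the $k+1$ edges from the origin \emph{spokes}. In a copy $S$ of $P$, each spoke has length at most $R+1$. Every other edge with an end in $S$ has length at least $R+2$.

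A shortest spanning tree of maximum degree at most $k$ omits some spoke of $S$. Add this spoke. The spokes alone contain no cycle, so the cycle just created contains a non-spoke with an end in $S$. Deleting that edge gives a spanning tree that is shorter by at least $1$. Do this in turn at each of $m$ disjoint copies. No vertex gains more than one edge, so $\mst_{k+1}(X)\le\mst_k(X)-m$, and Lemma~\ref{l.plant} gives the strict inequalities.

The first equality holds because $\mst_2\le\tsp\le\mst_2+\sqrt d$ in the unit cube. For the last, note that almost surely all distances in $\Xn$ are distinct. If $uv$ and $uw$ are edges of the minimum spanning tree, then $vw$ is the strictly longest side of the triangle $uvw$, since otherwise an exchange would shorten the tree. The angle at $u$ thus exceeds $60^\circ$, so all degrees are at most $\tau'(d)$.\qed

\bigskip
For the other three theorems we need to know that few edges leave a copy. The next lemma includes shortest tours, as the case $h=|X|$.

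\begin{lemma}\label{l.four}
Let $h\ge3$, and let $T$ be shortest among the 2-factors of $X$ whose cycles all have at least $h$ vertices. Then at most four edges of $T$ are external to any copy $S$ of a pattern.
\end{lemma}

\begin{proof}
Put the center of $S$ at the origin and orient each cycle of $T$. As many arcs enter $S$ as leave it, so it suffices to rule out three arcs $a_i\to b_i$ with $a_i\in S$ and $b_i\notin S$. The unit vectors $u_i=b_i/\|b_i\|$ would satisfy
\[
\sum_{i<j}\|u_i-u_j\|^2=9-\|u_1+u_2+u_3\|^2\le9 .
\]
We may therefore assume that $\|u_1-u_2\|\le\sqrt3$, and that $s=\|b_1\|$ is at most $t=\|b_2\|$. Then $\|b_1-b_2\|\le\sqrt3\,s+(t-s)$.

Replace $a_1b_1$ and $a_2b_2$ by $a_1a_2$ and $b_1b_2$. This either reverses a segment of one cycle or merges two cycles, so every cycle still has at least $h$ vertices. Since $s\ge16r$, the length decreases by at least
\[
(s-r)+(t-r)-2r-\bigl(\sqrt3\,s+t-s\bigr)=(2-\sqrt3)s-4r>0,
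\]
a contradiction.
\end{proof}

To \emph{rewire} such a $T$ at $S$ is to replace its edges inside $S$ by at most $2|P|$ new edges inside $S$, and to move the end in $S$ of each external edge to a point of $S$ of our choice.

\begin{observation}\label{o.rewire}
If the old and new edges inside $S$ have total ideal lengths $A$ and $B$ respectively, then rewiring saves at least $A-B-8r-2$. Disjoint copies can be rewired simultaneously, and these savings add.
\end{observation}

\begin{proof}
Each of $A$ and $B$ is within $1$ of the true total. At most four ends are moved, each by at most $2r$. An edge between two copies has both ends moved, and by the triangle inequality it grows by at most the sum of the two displacements.
\end{proof}

\subsection*{Proof of Theorems \ref{t.girth} and \ref{t.match}}
Fix $g\ge2$. If $g\ge3$, let $T$ be a 2-factor attaining $\tf_{g+1}(X)$. If $g=2$, let $T$ be a shortest tour. For a large integer $q$, take the pattern
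\[
P=\{(4gi+t,\,4gj):\ 0\le i,j<q,\ 0\le t<g\}\subset\mathbb Z^2,
\]
placed in a coordinate plane of $\R^d$. It consists of $q^2$ \emph{groups}, each a row of $g$ points at unit spacing. Different groups are more than $3g$ apart, and $r=O(q)$ for fixed $g$.

Let $S$ be a copy of $P$. Every cycle of $T$ has more than $g$ vertices, so at least two edges of $T$ leave each group. At most four of these edges are external to $S$. Hence at least $q^2-2$ edges of $T$ join different groups of $S$, and
\[
A\ge3g(q^2-2).
\]

Inside $S$, the graph $T$ consists of some cycles and at most two paths, where a path may be a single vertex. Erase all of these. In place of each path put the path along one group, using a different group for each, and reattach the two external edges to its ends. Close up every remaining group into a cycle of ideal length $2(g-1)$; for $g=2$ this is a doubled edge. Then $B\le2gq^2$, so the rewiring saves at least
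\[
gq^2-6g-8r-2 .
\]
Fix $q$ large enough that this is at least $1$, and rewire at $m$ disjoint copies.

Every cycle of the result either is an untouched cycle of $T$ or contains a whole group. For $g\ge3$ this proves $\tf_g(X)\le\tf_{g+1}(X)-m$.

For $g=2$ the result is one cycle together with some doubled edges. Take alternate edges of the cycle, discarding one edge if the cycle is odd, and split each doubled edge into its two copies. This gives two matchings that each miss at most one point, so $2\,\mm(X)\le\tsp(X)-m$. Both theorems now follow from Lemma~\ref{l.plant}.\qed

\bigskip
For the Held--Karp bound we will rewire the tour into a 2-edge-connected graph. The following lemma turns this graph into a solution of the linear program.

\begin{lemma}\label{l.half}
Let $G$ be a 2-edge-connected graph on $X$ with all degrees $2$ or $3$. Suppose that a pair of edges $vv',vv''$ has been chosen at each vertex $v$ of degree $3$, and that no edge belongs to two pairs. Then $\hk(X)$ is at most the length of $G$.
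\end{lemma}

\begin{proof}
Start with weight $1$ on the edges of $G$ and $0$ elsewhere. For each chosen pair, subtract $\frac12$ from $vv'$ and from $vv''$, and add $\frac12$ to $v'v''$. The weights stay nonnegative and all weighted degrees become $2$. By the triangle inequality, the cost does not increase.

The change at $v$ lowers the weight of a cut by $1$ if both $vv'$ and $vv''$ cross it, and otherwise leaves that weight unchanged. Every cut is crossed by at least two edges of $G$, and the pairs are disjoint. So a cut can end up with weight less than $2$ only if the edges of $G$ crossing it are exactly one pair $vv',vv''$. But then moving $v$ to the other side would give a cut crossed only by the third edge at $v$, which is impossible. Thus \eqref{e.lp} holds.
\end{proof}

\subsection*{Proof of Theorem \ref{t.hk}}
Tile a plane in $\R^d$ by regular hexagons of side $6$. Take a $q\times q$ rhombus of tiles with a corner at the origin, and subdivide every side of these tiles into six unit edges. Let $\Gamma$ be the resulting graph and $P$ its vertex set, so that $r=O(q)$. We use three properties of $\Gamma$.
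\begin{enumerate}
\item It is 2-edge-connected, since it is connected and each edge lies on the boundary of a tile.
\item Its degrees are $2$ or $3$. The vertices of degree $3$, which we call \emph{branch vertices}, are corners of tiles and so are at least $6$ apart. If there are $b$ of them, then $\Gamma$ has $|P|+b/2$ edges. By Euler's formula it has $b/2+1$ bounded faces, so $b\ge2q^2-2$.
\item Nonadjacent vertices are at least $\sqrt3>1.7$ apart, since sides of tiles meet at $120^\circ$ and disjoint sides are at least $6$ apart.
\end{enumerate}

Let $T$ be a shortest tour of $X$, and let $S$ be a copy of $P$, whose points we identify with the vertices of $\Gamma$. By Lemma~\ref{l.four}, $T$ has at least $|P|-2$ edges inside $S$. Each has ideal length at least $1$; call the amount by which it exceeds $1$ its \emph{excess}.

At each branch vertex $v$, the tour omits some edge $vu_v$ of $\Gamma$. As $u_v$ has degree $2$ in $\Gamma$, one of the two tour edges at $u_v$ is not in $\Gamma$. Call it $e_v$. In $P$, the points $u_v$ are at least $4$ apart. In particular they are distinct, so $e_v$ is external for at most four vertices $v$. For every other $v$, the edge $e_v$ has excess at least $0.7$. An edge can be chosen by at most two branch vertices, and in that case it joins two of the points $u_v$ and has excess at least $3>2\cdot0.7$. Therefore
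\[
A\ge|P|-2+0.7\,(b-4).
\]

Now rewire $T$ at $S$ by putting in all of $\Gamma$, and attaching the external edges to the midpoints of distinct sides of tiles. Here $B=|P|+b/2$, so the saving is at least
\[
0.2\,b-8r-7\ \ge\ 0.4\,q^2-O(q).
\]
Fix $q$ large enough that this is at least $1$. Rewiring at $m$ disjoint copies gives a graph $G$ on $X$ of length at most $\tsp(X)-m$.

It remains to check that Lemma~\ref{l.half} applies. A cut that splits some copy is crossed by at least two edges of that copy of $\Gamma$. A cut that splits no copy is crossed by as many edges of $G$ as of $T$, hence by at least two. So $G$ is 2-edge-connected. Its vertices all have degree $2$, except for the branch vertices and the midpoints we used, which have degree $3$. No edge of $\Gamma$ joins two of these, so we may choose any two edges of $\Gamma$ at each. Thus $\hk(X)\le\tsp(X)-m$, and Lemma~\ref{l.plant} completes the proof.\qed

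\section{Final Remarks}

The last proof gives slightly more than was claimed. If $\mathrm{EC}(X)$ is the least length of a 2-edge-connected graph on $X$, then the graph $G$ shows that $\mathrm{EC}(X)\le\tsp(X)-m$. So \eqref{e.gap} also holds with $L=\mathrm{EC}$ and $L'=\tsp$. Since $\hk\le\mathrm{EC}$ in general \cite{MMP,GB2}, one can ask about the other half of the gap.

\begin{question}
Is $\E[\mathrm{EC}(\Xn)-\hk(\Xn)]$ of order $n^{(d-1)/d}$?
\end{question}

It would also be interesting to know how far the area-versus-diameter argument goes for stronger relaxations.

\begin{question}
Can a single planar array replace the nested construction that Pegden and Sevekari \cite{PS} use for comb inequalities of bounded size?
\end{question}

As in \cite{FP}, the gaps obtained are extremely small, because copies of a large pattern are rare. The argument does not explain the size of the gaps seen in experiments.

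\end{document}
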